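\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{main}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Iso}{\mathcal{I}}
\newcommand{\scal}{\mathrm{Scal}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Par}{Par}

\begin{document}

\title{On the topology of conullity two manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
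We determine which 3-manifolds carry a complete, locally irreducible, real analytic metric of conullity two.
They are the line bundles over open surfaces and over closed surfaces of negative Euler characteristic, with exactly one exception.
This also determines the possible fundamental groups in every dimension.
The proof rests on a result for arbitrary conullity: on a complete analytic manifold without local Killing fields, the leaves of minimal nullity are the fibers of a vector bundle.
\end{abstract}
\maketitle

The \emph{nullity} of a Riemannian manifold \(M^n\) at a point \(p\) is the subspace
\begin{equation*}
\Gamma_p \coloneqq \{T\in T_pM : R(T,X)=0 \text{ for all } X\in T_pM\},
\end{equation*}
and \(M\) has \emph{conullity two} if \(\dim\Gamma_p=n-2>0\) for every \(p\).
Such a manifold satisfies \(R(X,Y)\cdot R=0\).
If it is complete and locally irreducible, it is therefore a counterexample to the conjecture of Nomizu \cite{No}, which was first disproved by Takagi \cite{Ta}.
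By the work of Szab\'o \cite{Sz1,Sz2}, conullity two is the only source of counterexamples.
The local theory is well developed, see \cite{Ko,BKV}.
Here we ask which manifolds carry these complete metrics.

The geometry is governed by the \emph{splitting tensor} \(C_TX\coloneqq-(\nabla_XT)^{\Gamma^\perp}\), where \(T\in\Gamma\) and \(X\in\Gamma^\perp\).
On a complete manifold of conullity two, \(C_T\) is nilpotent unless it has a pair of non-real eigenvalues.
When \(C_T\) is nilpotent everywhere and \(M\) is locally irreducible, Van Hook \cite{VH} proved that \(\pi_1(M)\) is trivial or \(\Z\).
This extends a theorem of Brooks \cite{Br} on 3-manifolds with constant Ricci eigenvalues \((\lambda,\lambda,0)\).
Florit and Ziller \cite{FZ} showed that there are no locally irreducible examples of finite volume.
Non-real eigenvalues occur only in dimension three \cite{Sz2}, but little else was known about this case globally.
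As is pointed out in \cite{VH}, the available complete examples came from Euclidean submanifolds, as in \cite{Ta,Bo}.

Our main result answers the question for analytic metrics in dimension three, with no assumption on the splitting tensor.
Manifolds are connected unless they are obtained as subsets or leaf spaces, and \emph{open} means noncompact without boundary.

\begin{main}\label{thm:classification}
A 3-manifold \(M\) admits a complete, locally irreducible, real analytic metric of conullity two if and only if it is diffeomorphic to the total space of a real line bundle over a surface \(\Sigma\), where either
\begin{enumerate}[label=(\alph*)]
\item \(\Sigma\) is open, or
\item \(\Sigma\) is closed with \(\chi(\Sigma)\le-1\), and \(\chi(\Sigma)\le-2\) if \(M\) is orientable.
\end{enumerate}
In each case the metric can be chosen to have bounded nonpositive sectional curvature.
\end{main}

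For instance, \(\Sigma\times\R\) carries such a metric for every closed hyperbolic surface \(\Sigma\).
Among all line bundles over closed hyperbolic surfaces, the only exception is the bundle over \(\R P^2\#\R P^2\#\R P^2\) whose total space is orientable.
Together with \cite{Sz2,VH}, the theorem settles the question of the fundamental group:

\begin{cor*}
A group is the fundamental group of a complete, locally irreducible, real analytic manifold of conullity two if and only if it is a countable free group or the fundamental group of a closed surface of negative Euler characteristic.
\end{cor*}

The main obstacle to the ``only if'' part of Theorem \ref{thm:classification} is that nullity geodesics might be recurrent, or might have a non-Hausdorff leaf space.
For the relative nullity of a Euclidean submanifold this does not happen, since the leaves are affine subspaces, see \cite{Vi}.
We prove an intrinsic counterpart which holds in every dimension and conullity.

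\begin{main}\label{thm:fibration}
Let \(M\) be a complete real analytic Riemannian manifold whose universal cover has no nonzero Killing field.
Let \(M_0\) be the open dense subset on which \(\dim\Gamma\) takes its minimal value \(\nu\).
Then the nullity leaves in \(M_0\) are isometric to \(\R^\nu\), their leaf space is a Hausdorff manifold, and \(M_0\) is a vector bundle over it.
\end{main}

The product of a surface with a circle shows that the hypothesis on Killing fields cannot be dropped.

Finally we describe the metrics whose splitting tensor has non-real eigenvalues at every point.
Here analyticity is not needed.
On a Riemannian surface \((\Sigma,h)\) with a local orientation, we write \(J\) for the rotation by \(\pi/2\), \(dA\) for the area form and \(K_h\) for the Gauss curvature.

\begin{main}\label{thm:elliptic}
Let \(M^3\) be a complete manifold of conullity two whose splitting tensor has non-real eigenvalues everywhere.
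Then there are an open surface \((\Sigma,h)\) with \(K_h\ne1\) everywhere and a field \(Q\) of positive definite symmetric endomorphisms of \(T\Sigma\) with
\begin{equation}\label{eq:divdiv}
\dv\dv Q+\tr Q=0, \tag{\(\dagger\)}
\end{equation}
such that \(M\) is the orientation line bundle of \(\Sigma\), with fiber coordinate \(t\) and metric
\begin{equation}\label{eq:star}
g=(dt+\iota_{\dv Q}\,dA)^2+|(tI+QJ)(\,\cdot\,)|_h^2. \tag{\(\star\)}
\end{equation}
The triple \((\Sigma,h,Q)\) is unique up to isometry.
Conversely, every such triple defines a metric of conullity two with non-real eigenvalues.
It is complete if \(q^2h\) is complete, where \(q\) is the smaller eigenvalue of \(Q\).
Every open surface \(\Sigma\) arises from a complete analytic example of bounded curvature.
\end{main}

Locally, \eqref{eq:star} is a way of writing metrics that were studied in \cite{Sz2,Ko}.
What is new in Theorem \ref{thm:elliptic} is the global statement, and above all its last sentence.

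We now explain the ideas of the proofs.
The examples are deformations of a hyperbolic surface times a line.
To first order, the deformation is given by a Codazzi tensor \(P\) with \(\det P\ge0\), and a single explicit correction turns it into an exact solution.
If \(\Sigma\) is closed and \(M\) is orientable, Stokes' theorem forces the plane field \(\Gamma^\perp\) to twist in both directions.
We show that the direction of twisting can change only across flat totally geodesic surfaces.
This tells us how to choose \(P\), and it also accounts for the exception in Theorem \ref{thm:classification}.

For Theorem \ref{thm:fibration} we use the fact that the metric is polynomial along the nullity leaves.
Hence the set of places where a leaf returns to a compact set, up to isometry, has only finitely many components.
This step adapts to noncompact leaves the Noetherian argument used by Gromov \cite{Gro} for compact analytic geometric structures.
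The first variation formula then bounds the return time on each component.
Analyticity is essential to this argument, and we do not know whether the list in Theorem \ref{thm:classification} is the same for smooth locally irreducible metrics.

The paper is organized as follows.
Section \ref{sec:prelim} collects known facts, and in section \ref{sec:form} we derive a general form of the metric, which gives \eqref{eq:star}.
In section \ref{sec:examples} we construct the examples and finish the proof of Theorem \ref{thm:elliptic}.
Theorem \ref{thm:fibration} is proved in section \ref{sec:fibration}.
In section \ref{sec:topology} we complete the proof of Theorem \ref{thm:classification} and deduce its corollary.


\section{Preliminaries}\label{sec:prelim}

Let \(M\) be complete.
On the open set \(M_0\) where \(\dim\Gamma\) is minimal, \(\Gamma\) is integrable and its leaves are complete, flat and totally geodesic \cite{Ma}.
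A geodesic in such a leaf is called a \emph{nullity geodesic}.
In a parallel frame along it, every Jacobi field is an affine function of the parameter \(t\), and the splitting tensor of the velocity is
\begin{equation}\label{eq:riccati}
C(t)=C(0)\big(I-tC(0)\big)^{-1},
\end{equation}
see \cite{FZ}.
In particular, no splitting tensor has a nonzero real eigenvalue.

\begin{prop}\label{prop:known}
Let \(M\) be complete, locally irreducible and of conullity two.
\begin{enumerate}[label=(\alph*)]
\item \textup{(Szab\'o)} If some \(C_T\) has non-real eigenvalues, then \(\dim M=3\).
\item \textup{(Van Hook)} If every \(C_T\) is nilpotent, then \(\scal<0\) and \(\pi_1(M)\) is trivial or \(\Z\).
\end{enumerate}
\end{prop}

\begin{proof}
Part (b) is \cite[Proposition 1.4 and Theorem 3]{VH}.
We recall the argument for (a).
The image of \(T\mapsto C_T\) contains no nonzero symmetric endomorphism, so it has dimension at most one.
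Near the given point we may thus write \(\Gamma=\ker C\oplus\R T_1\) orthogonally, with \(T_1\) a unit field and \(C_{T_1}\) invertible.
For a section \(U\) of \(\ker C\), let \(\alpha(X)=\ip{\nabla_XU,T_1}\).
The \(\Gamma^\perp\)-component of \(R(X,Y)U=0\) reads
\(\alpha(Y)(\nabla_XT_1)^{\Gamma^\perp}=\alpha(X)(\nabla_YT_1)^{\Gamma^\perp}\), and this forces \(\alpha=0\).
So \(\ker C\) is parallel, and hence zero.
\end{proof}

Now let \(M\) be a complete 3-manifold of conullity two.
We write \(T\) for a local unit section of \(\Gamma\), \(C=C_T\), and \(K=\frac12\scal\), which vanishes nowhere.
A plane with unit normal \(N\) has sectional curvature \(K\ip{N,T}^2\).
Thus the flat planes are exactly those containing \(T\).
If the metric is analytic, it is locally irreducible if and only if \(C\not\equiv0\).
From \eqref{eq:riccati} and the Bianchi identity \(K'=K\tr C\) we get, along a nullity geodesic,
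\begin{equation}\label{eq:decay}
\begin{gathered}
K(t)=\frac{K(0)}{\delta(t)},\qquad \det C(t)=\frac{\det C(0)}{\delta(t)},\\
\text{where}\quad \delta(t)=1-t\tr C(0)+t^2\det C(0).
\end{gathered}
\end{equation}

\begin{defn}
A point, or the nullity geodesic through it, is \emph{elliptic} if \(\det C>0\) there.
\end{defn}

These are the points where \(C\) has non-real eigenvalues.
(In \cite{Sz2,Bo} this is called the hyperbolic type.)
Along an elliptic geodesic we have \(C(t)^{-1}=C(0)^{-1}-tI\).
Hence the equation \(\tr C^{-1}=0\) defines a surface which meets every elliptic geodesic exactly once, and transversally.
We call it the \emph{central surface}.
It is preserved by all isometries.


\section{A general form of the metric}\label{sec:form}

Let \(V\) be a Euclidean vector bundle of rank two over a surface \(\Sigma\), with a metric connection \(\nabla\).
Let \(\omega\) and \(\eta\) be \(V\)-valued 1-forms, and let \(\theta\) be a real 1-form.
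On \(V\oplus\R\) define a metric connection by
\begin{equation*}
\hat\nabla(v,r)=(\nabla v+r\eta,\ dr-\ip{\eta,v}).
\end{equation*}
Its exterior derivative is
\begin{equation*}
\hat d(\omega,\theta)=(d^\nabla\omega+\eta\wedge\theta,\ d\theta-\ip{\eta\wedge\omega}),
\end{equation*}
where \((\eta\wedge\theta)(X,Y)=\theta(Y)\eta X-\theta(X)\eta Y\) and \(\ip{\eta\wedge\omega}(X,Y)=\ip{\eta X,\omega Y}-\ip{\eta Y,\omega X}\).
Its curvature satisfies \(\hat R(0,1)=(d^\nabla\eta,0)\).
We are interested in the equations
\begin{equation}\label{eq:structure}
d^\nabla\eta=0,\qquad \hat d(\omega,\theta)=0.
\end{equation}

Suppose that \(V=T\Sigma\) with the Levi-Civita connection of a metric \(h\), and let \(e_1\), \(e_2=Je_1\) be an orthonormal frame.
If \(d^\nabla\eta=0\), a direct computation gives
\begin{equation}\label{eq:hatR}
\hat R(e_1,e_2)(v,r)=\big((\det\eta-K_h)Jv,\ 0\big).
\end{equation}
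We also note that for a vector field \(Y\),
\begin{equation}\label{eq:iota}
(\eta\wedge\iota_YdA)(e_1,e_2)=\eta Y,\qquad d(\iota_YdA)=\dv Y\,dA.
\end{equation}

\begin{lem}\label{lem:ansatz}
Let \(V=T\Sigma\) as above.
Suppose that \eqref{eq:structure} holds and that \(\omega+t\eta\) is invertible for every \(t\in\R\).
Then \(T=\partial_t\) lies in the nullity of the metric
\begin{equation}\label{eq:ansatz}
g=(dt+\theta)^2+|\omega+t\eta|^2
\end{equation}
on \(\Sigma\times\R\).
The sectional curvature of \(T^\perp\) is
\begin{equation*}
K=\frac{K_h-\det\eta}{\det(\omega+t\eta)},
\end{equation*}
and \(C=-\nabla T|_{T^\perp}\) is conjugate to \(-\eta(\omega+t\eta)^{-1}\).
\end{lem}

\begin{proof}
Pull \(V\oplus\R\) and \(\hat\nabla\) back to \(\Sigma\times\R\).
The 1-form
\begin{equation*}
\Theta=(\omega+t\eta,\ dt+\theta)=(\omega,\theta)+\hat\nabla(0,t)
\end{equation*}
is an isometry from the tangent bundle onto \(V\oplus\R\), and it sends \(T\) to \((0,1)\).
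We have \(\hat d\Theta=\hat d(\omega,\theta)+\hat R(0,t)=0\).
So \(\Theta\) identifies \(\hat\nabla\) with a torsion-free metric connection, which is the Levi-Civita connection of \(g\).
Its curvature is pulled back from \(\Sigma\), and hence \(R(T,\cdot)=0\).
The two formulas follow from \eqref{eq:hatR} and \(\hat\nabla(0,1)=(\eta,0)\).
\end{proof}

The equations and the metric do not change if the signs of \(t\), \(\eta\) and \(\theta\) are reversed together.
The lemma therefore applies to the total space of any Euclidean line bundle \(E\to\Sigma\), if \(\eta\) and \(\theta\) are given coefficients in \(E\).

\begin{proof}[Proof of Theorem \ref{thm:elliptic}, except for its last sentence]
Let \(\Sigma\) be the central surface of \(M\).
Then \(\exp\colon\Gamma|_\Sigma\to M\) is a diffeomorphism.
Let \(V=\Gamma^\perp|_\Sigma\) with the projected connection, and for \(X\in T\Sigma\) put
\begin{equation*}
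\omega X=X^{\Gamma^\perp},\qquad \theta(X)=\ip{X,T},\qquad \eta X=\nabla_XT.
\end{equation*}
Then \(\hat\nabla\) is the Levi-Civita connection on \(TM|_\Sigma\).
The equations \eqref{eq:structure} hold because \(R(\cdot,\cdot)T=0\) and the torsion vanishes.
Since Jacobi fields along nullity geodesics are affine, the metric is \eqref{eq:ansatz}.

The form \(\eta=-C\omega\) is invertible, and we use it to identify \(V\) with \(T\Sigma\).
Then \(\eta=I\), and \(d^\nabla\eta=0\) says that \(\nabla\) is the Levi-Civita connection of the induced metric \(h=|\eta|^2\).
Moreover \(\omega=-C^{-1}\) has trace zero and positive determinant.
So \(\omega=QJ\) with \(Q\) symmetric and definite, and \(Q\) is positive for exactly one local orientation.
Replacing \(T\) by \(-T\) preserves \(h\) and changes the sign of \(\omega\).
Thus \(Q\) is globally and canonically defined, and \(\Gamma|_\Sigma\) is the orientation bundle.

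Write \(\theta=\iota_YdA\).
We have
\begin{equation*}
d^\nabla(QJ)(e_1,e_2)=-\dv Q,\qquad \ip{I\wedge QJ}(e_1,e_2)=-\tr Q.
\end{equation*}
By \eqref{eq:iota}, the equation \(\hat d(\omega,\theta)=0\) is therefore equivalent to \(Y=\dv Q\) together with \eqref{eq:divdiv}.
This gives \eqref{eq:star}.
Lemma \ref{lem:ansatz} gives the converse, with
\begin{equation*}
K=\frac{K_h-1}{t^2+\det Q}.
\end{equation*}
The surface \(\Sigma\) is not closed, since otherwise \eqref{eq:divdiv} would give \(\int\tr Q=0\).

Finally, \(|(tI+QJ)v|\,|v|\ge\ip{QJv,Jv}\ge q|v|^2\).
If \(q^2h\) is complete, a curve of finite length thus projects to a curve of finite length in a compact subset of \(\Sigma\).
Then \(t\) is bounded along it as well, so \(g\) is complete.
\end{proof}

\begin{rem}
For \(\kappa>1\), take \(h=dr^2+e^{2\kappa r}dy^2\) on \(\R^2\), and let \(Q\) have the eigenvalues \(\kappa^2-1\) on \(\partial_r\) and \(\kappa^2+1\) on \(\partial_y\).
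This is an explicit complete example, of cohomogeneity one.
\end{rem}


\section{Codazzi tensors and complete examples}\label{sec:examples}

Let \(E\to\Sigma\) be a Euclidean line bundle, and let \(o\) be the tensor product of \(E\) with the orientation bundle of \(\Sigma\).
This is a flat bundle, and it is trivial exactly when the total space of \(E\) is orientable.

\begin{prop}\label{prop:deform}
Let \((\Sigma,h)\) be a complete surface with \(K_h=-1\).
Let \(P\) be a field of symmetric endomorphisms and \(Y\) a vector field, both analytic and with coefficients in \(o\).
Suppose that
\begin{enumerate}[label=(\alph*)]
\item \(d^\nabla P=0\) and \(\dv Y=\tr P\);
\item \(P\), \(\nabla P\), \(Y\) and \(\nabla Y\) are bounded;
\item \(P\not\equiv0\), \(\det P\ge0\), and \(|P|\big(|P|+|\nabla P|\big)\le\Lambda\sqrt{\det P}\) for some constant \(\Lambda\).
\end{enumerate}
Then the total space of \(E\) has a complete, locally irreducible, analytic metric of conullity two with bounded nonpositive sectional curvature.
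Its elliptic points are those lying over \(\{\det P>0\}\).
\end{prop}

\begin{proof}
For \(0<\varepsilon\le1\) put \(\eta=\varepsilon JP\).
Then \(d^\nabla\eta=0\) and \(\ip{\eta\wedge I}=\varepsilon\tr P\,dA\).
By (a) and \eqref{eq:iota},
\begin{equation*}
\hat d(I,\varepsilon\iota_YdA)(e_1,e_2)=(\varepsilon^2JPY,\ 0).
\end{equation*}
We remove this error by adding an exact form.
Let
\begin{equation*}
s=-\frac{\varepsilon^2PY}{1+\varepsilon^2\det P},\qquad
(\omega,\theta)=(I,\varepsilon\iota_YdA)+\hat\nabla(s,0).
\end{equation*}
Here \(s\) is an ordinary vector field, \(\omega=I+\nabla s\), and \(\eta\) and \(\theta\) have coefficients in \(E\).
By \eqref{eq:hatR} we have \(\hat R(e_1,e_2)(s,0)=(-\varepsilon^2JPY,0)\).
Hence \eqref{eq:structure} holds exactly.

Next we show that \(\omega+t\eta\) is invertible.
Since \(\tr\eta=0\),
\begin{equation*}
\det(\omega+t\eta)=\det\omega+t\tr\big(\adj(\nabla s)\,\eta\big)+t^2\varepsilon^2\det P,
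\end{equation*}
where \(\adj\) denotes the adjugate.
Below, \(c\) denotes various constants independent of \(\varepsilon\).
By (b), \(|\nabla s|\le c\varepsilon^2(|P|+|\nabla P|)\).
By (c), the middle term is then at most \(c\varepsilon^2\cdot|t|\varepsilon\sqrt{\det P}\) in absolute value.
For small \(\varepsilon\) we conclude that
\begin{equation}\label{eq:detbound}
\det(\omega+t\eta)\ge\tfrac12\big(1+t^2\varepsilon^2\det P\big).
\end{equation}
Lemma \ref{lem:ansatz} now gives an analytic metric with
\begin{equation*}
K=-\frac{1+\varepsilon^2\det P}{\det(\omega+t\eta)},\qquad
\det C=\frac{\varepsilon^2\det P}{\det(\omega+t\eta)}.
\end{equation*}
So \(K\) is negative and bounded, and \(C\not\equiv0\) by (c).

It remains to prove completeness.
The form \(\theta\) is bounded, and \eqref{eq:detbound} gives \(|(\omega+t\eta)^{-1}|\le c(1+|t|)\).
A unit tangent vector \((v,\dot t)\) therefore satisfies \(|v|_h\le c(1+|t|)\) and \(|\dot t|\le1+|\theta(v)|\le c(1+|t|)\).
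Along a curve of finite length, \(t\) is thus bounded and the projection to \(\Sigma\) has finite length.
Such a curve stays in a compact set.
\end{proof}

\subsection{Closed surfaces}

On a hyperbolic surface, the Ricci identity shows that
\begin{equation*}
P_\varphi\coloneqq\varphi I-\nabla\operatorname{grad}\varphi
\end{equation*}
satisfies \(d^\nabla P_\varphi=0\) for every section \(\varphi\) of \(o\).
We choose \(\varphi\) so that \(P_\varphi\) is definite away from one closed geodesic and changes sign across it.

\begin{prop}\label{prop:closed}
Let \(\Sigma\) be a closed hyperbolic surface, with \(\chi(\Sigma)\le-2\) if \(o\) is trivial.
Then there exist \(P\) and \(Y\) as in Proposition \ref{prop:deform}.
\end{prop}

\begin{proof}
We first choose a simple closed geodesic \(Z\).
If \(o\) is nontrivial, the Poincar\'e dual of \(w_1(o)\) is a nonzero class in \(H_1(\Sigma;\Z_2)\).
It is represented by a simple closed curve, and \(Z\) is the geodesic isotopic to it.
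If \(o\) is trivial, then \(\chi(\Sigma)\le-2\), so some simple closed curve separates \(\Sigma\) into two pieces of negative Euler characteristic.
Again \(Z\) is the geodesic isotopic to it.
In both cases \(o\) has a unit section \(\sigma\) over \(\Sigma\setminus Z\) which changes sign across \(Z\).
Near a point of \(Z\) we use Fermi coordinates, in which \(h=dx^2+\cosh^2x\,dy^2\), and we trivialize \(o\) so that \(\sigma\) is the sign of \(x\).

\emph{A smooth model.}
Let \(\psi\colon[0,\infty)\to\R\) be smooth and concave, equal to \(u-u^5\) near \(0\), and constant outside a small neighborhood of \(0\).
Put
\begin{equation*}
\varphi_0=\psi\big(\sinh d(\cdot,Z)\big)\,\sigma .
\end{equation*}
This is a smooth section of \(o\), and near \(Z\) it is the analytic function \(\sinh x-\sinh^5x\).
If \(o\) is trivial we use different functions \(\psi\) on the two sides of \(Z\), chosen so that \(\int\varphi_0=0\).
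This is possible because the admissible \(\psi\) form a convex set of functions which are positive on \((0,\infty)\), and this set contains arbitrarily small functions.

For \(u=\sinh x>0\), the tensor \(P_{\varphi_0}\) has the eigenvectors \(\partial_x\) and \(\partial_y\), with eigenvalues
\begin{equation*}
p_1=p_2-(1+u^2)\psi'',\qquad p_2=\psi-u\psi'=-\int_0^uv\psi''(v)\,dv.
\end{equation*}
Both are positive.
Outside a collar of \(Z\), \(P_{\varphi_0}=\varphi_0I\) with \(\varphi_0\ne0\).
So \(P_{\varphi_0}\) is definite on \(\Sigma\setminus Z\).
Near \(Z\) we have \(p_1=20u^3+24u^5\) and \(p_2=4u^5\).

\emph{Analytic approximation.}
The sections of \(o\) which are divisible by \(x^5\) along \(Z\) are the sections of an analytic line bundle \(\mathcal L\).
By the theorems of Cartan and Grauert \cite{Ca,Gra}, the sheaf of analytic sections of \(\mathcal L\) has vanishing first cohomology, and its global sections are \(C^2\)-dense among the smooth ones.
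The first fact gives an analytic section \(\varphi_1\) of \(o\) such that \(\varphi_0-\varphi_1\) is a smooth section of \(\mathcal L\).
Approximating this section, we find for every \(\kappa>0\) an analytic section \(\varphi\) of \(o\) with \(\|\varphi-\varphi_0\|_{C^2}<\kappa\) and
\begin{equation*}
\varphi=\varphi_0+x^5k(x,y),\qquad \|k\|_{C^2}<\kappa,
\end{equation*}
on a fixed small collar of \(Z\).
If \(o\) is trivial we can also keep \(\int\varphi=0\), by adding a small multiple of a fixed analytic section of \(\mathcal L\) with nonzero integral.

Let \(P=P_\varphi\).
In the orthonormal frame \(\partial_x\), \(\partial_y/\cosh x\) its entries are
\begin{gather*}
P_{11}=\varphi-\varphi_{xx},\qquad
P_{12}=\frac{\tanh x\,\varphi_y-\varphi_{xy}}{\cosh x},\\
P_{22}=\varphi-\tanh x\,\varphi_x-\frac{\varphi_{yy}}{\cosh^2x}.
\end{gather*}
On the collar they differ from those of \(P_{\varphi_0}\) by \(O(\kappa|x|^3)\), \(O(\kappa x^4)\) and \(O(\kappa|x|^5)\) respectively.
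For small \(\kappa\) it follows that \(\det P\ge cx^8\) on the collar, with \(c>0\), and that \(P\) is definite outside it.
Since \(P\) vanishes to third order along \(Z\), we have \(|P|(|P|+|\nabla P|)=O(|x|^5)\).
This proves (c).

Finally we solve \(\Delta v=\tr P\) for a section \(v\) of \(o\).
If \(o\) is nontrivial, it has no nonzero harmonic sections and there is no obstruction.
If \(o\) is trivial, then \(\int\tr P=2\int\varphi=0\).
The solution is analytic by elliptic regularity, and \(Y=\operatorname{grad}v\) gives (a).
Condition (b) holds by compactness.
\end{proof}

\subsection{Open surfaces}

Here we pass to covering spaces.
For orientable surfaces without line bundles, the next lemma is a case of a result in \cite{BC}.

\begin{lem}\label{lem:cover}
There are a compact surface with boundary \(N\), with \(\chi(N)<0\), and a line bundle \(E_N\to N\) with the following property.
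For every line bundle \(E\) over an open surface \(\Sigma\), there is a covering map from \(\Sigma\) onto the interior of \(N\) which pulls \(E_N\) back to \(E\).
\end{lem}

\begin{proof}
Triangulate \(\Sigma\).
Exhaust the vertices by finite sets \(\emptyset=V_0\subset V_1\subset\cdots\) such that deleting \(V_j\) from the 1-skeleton leaves a graph with only infinite components.
For \(v\in V_{j+1}\setminus V_j\), take a shortest edge path from \(v\) to a vertex outside \(V_{j+1}\) among those avoiding \(V_j\), and select its first edge.
The selected edges form a forest \(F\) which contains every vertex, and whose components are one-ended trees.
These trees have disjoint regular neighborhoods which are closed half-planes.
Hence the inclusion \(\Sigma\setminus F\to\Sigma\) is homotopic to a homeomorphism.
So we may replace \(\Sigma\) by \(\Sigma\setminus F\).
This is the interior of a union of discs and bands, arranged along the graph \(H\) dual to the edges not in \(F\).
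The vertices of \(H\) have valence at most three.

Orient each disc and trivialize \(E\) over it.
Every edge of \(H\) then has a label \(\lambda\in\Z_2\times\Z_2\), which records whether the band and the bundle are twisted.
Let \((N,E_N)\) consist of one disc and seven bands: \(a_1,a_2,a_3\) with label \(0\), and one band \(b_\lambda\) for each label \(\lambda\).
Divide every edge of \(H\) into thirds, and map the middle third onto \(b_\lambda\), where \(\lambda\) is its label.
Direct the thirds adjacent to a vertex away from it, and map them onto distinct bands \(a_i\) so that the cyclic order is preserved.

This is a locally injective map from \(H\) to the core graph of \(N\), compatible with cyclic orders and labels.
It extends to a covering map once we attach a tree to \(H\) in each missing direction.
The corresponding covering of the interior of \(N\) is obtained from \(\Sigma\) by attaching half-planes along a locally finite family of disjoint boundary arcs.
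This changes neither the surface nor the line bundle.
\end{proof}

\begin{proof}[Proof of the existence statements in Theorems \ref{thm:classification} and \ref{thm:elliptic}]
For closed \(\Sigma\) we combine Propositions \ref{prop:deform} and \ref{prop:closed}.
In particular, there is an example on the double of \(E_N\), which is a line bundle over the double of \(N\).
The covering space corresponding to \(\pi_1(N)\) is the total space of \(E_N\) over the interior of \(N\).
By Lemma \ref{lem:cover}, this is covered by every line bundle over an open surface, and we pull back the metric.

For Theorem \ref{thm:elliptic}, orientation bundles pull back to orientation bundles.
So by Lemma \ref{lem:cover} it suffices to treat the interior of \(N\), with \(o\) trivial.
Give it a complete hyperbolic metric whose ends are funnels \(dx^2+\cosh^2x\,dy^2\), and take \(P=I\).
Let \(v_0\) be a smooth function equal to \(2\log\cosh x\) far out in each funnel.
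Then \(2-\Delta v_0\) has compact support.
The surface has a Green's function, so there is a bounded \(v_1\) with \(\Delta v_1=2-\Delta v_0\).
Interior elliptic estimates in the hyperbolic plane bound its first and second derivatives.
The function \(v_0+v_1\) has constant Laplacian and is therefore analytic.
Proposition \ref{prop:deform}, with \(Y=\operatorname{grad}(v_0+v_1)\), gives a metric which is elliptic at every point.
\end{proof}


\section{Proof of Theorem \ref{thm:fibration}}\label{sec:fibration}

In this section \(\tilde M^n\) is complete, simply connected and analytic, and \(\Iso\) is its isometry group.
We write \(\tilde M_0\) for the set where \(\dim\Gamma\) takes its minimal value \(\nu\).
We use three standard facts.
\begin{enumerate}[label=(\roman*)]
\item A linear isometry \(T_p\tilde M\to T_q\tilde M\) which preserves all the tensors \(\nabla^kR\) is the differential of a unique element of \(\Iso\), see \cite[Ch.~VI, \S\S6--7]{KN}.
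This element depends continuously on the linear isometry, since \(\Iso\) acts freely and properly on the orthonormal frames.
\item The ring of germs of real analytic functions along a compact cube is Noetherian \cite{Fr}.
\item The structure \(\R_{\mathrm{an}}\), generated by polynomials and by restrictions of analytic functions to compact cubes, is o-minimal \cite{DM}.
In particular, a definable set has finitely many connected components.
If a definable function is unbounded on it, then the set contains a \(C^1\) curve, with monotone coordinates, along which the function is unbounded.
\end{enumerate}

\begin{lem}\label{lem:tame}
For compact sets \(A,B\subset\tilde M_0\), let
\begin{equation*}
\mathcal R=\{(\gamma,v)\in\Iso\times\Gamma|_A:\gamma(\exp v)\in B\}.
\end{equation*}
\begin{enumerate}[label=(\alph*)]
\item The projection of \(\mathcal R\) to \(\Iso\) meets only finitely many components of \(\Iso\).
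\item If \(\Iso\) is discrete, then \(\mathcal R\) is compact.
\end{enumerate}
\end{lem}

\begin{proof}
Let \(c\) be an analytic embedding of a neighborhood of a compact cube \(U\subset\R^{n-\nu}\) into \(\tilde M_0\), transverse to \(\Gamma\).
Let \(T_1,\dots,T_\nu\) be an analytic orthonormal frame of \(\Gamma\) along \(c\), and define
\begin{equation*}
F(y,t)=\exp_{c(y)}\Big(\sum_it_iT_i(y)\Big),\qquad (y,t)\in U\times\R^\nu.
\end{equation*}
Jacobi fields along nullity geodesics are affine.
So \(\partial F/\partial t_i\) and \(\partial F/\partial y_j\) are the parallel translates of
\begin{equation*}
T_i\qquad\text{and}\qquad \partial_jc+\sum_it_i\nabla_{\partial_j}T_i.
\end{equation*}
Since \(1\) is not an eigenvalue of any splitting tensor, \(F\) is a local diffeomorphism.
Moreover, the coefficients of \(F^*g\) are polynomial in \(t\) and analytic in \(y\).
The same holds for the coefficients of each \(F^*\nabla^kR\), after multiplication by a power of \(\det(F^*g)\).

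Finitely many sets of the form \(F(U\times\{|t|\le1\})\) cover \(A\).
If \(v\) is a nullity vector at \(F(y,t_0)\), then \(\exp v=F(y,t)\) for some \(t\) with \(|t-t_0|=|v|\).
We may also assume that \(B\) is a cube in an analytic chart.
It thus suffices to study the solutions of \(\gamma(F(y,t))=b\in B\).

Let \(\mathcal Y\subset U\times\R^\nu\times B\times\R^{n\times n}\) be the set of \((y,t,b,\Phi)\) such that
\begin{equation*}
\Phi^*g_b=(F^*g)_{(y,t)},\qquad \Phi^*(\nabla^kR)_b=(F^*\nabla^kR)_{(y,t)}\quad\text{for all }k\ge0.
\end{equation*}
By (i), there is a continuous map \(\mathcal Y\to\Iso\) which assigns to such a point the isometry \(\gamma\) with \(\gamma(F(y,t))=b\) and \(d(\gamma\circ F)=\Phi\).
Every solution arises in this way.
After clearing denominators, the equations for \(\mathcal Y\) are polynomials in \((t,\Phi)\) whose coefficients are analytic near \(U\times B\).
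By (ii) and Hilbert's basis theorem, finitely many of them suffice.
Hence \(\mathcal Y\) is definable in \(\R_{\mathrm{an}}\) and has finitely many components.
This proves (a).

If \(\Iso\) is discrete, only finitely many \(\gamma\) occur, and it remains to bound \(|t|\) on \(\mathcal Y\).
If it is unbounded, (iii) gives a curve \((y(s),t(s),b(s),\Phi(s))\) in \(\mathcal Y\) with \(|t(s)|\to\infty\).
The coordinates of \(y\) and \(b\) are monotone and bounded, so these two curves have finite length.
The isometry \(\gamma\) is constant along the curve.
The geodesic \(r\mapsto F(y(s),rt(s))\), \(0\le r\le1\), has length \(|t(s)|\) and joins \(c(y(s))\) to \(\gamma^{-1}(b(s))\).
By the first variation formula,
\begin{equation*}
\Big|\frac{d}{ds}|t(s)|\Big|\le|(c\circ y)'(s)|+|b'(s)|.
\end{equation*}
Thus \(|t(s)|\) is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
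By assumption \(\Iso\) is discrete.
Lemma \ref{lem:tame}(b), applied to the deck transformations, shows that the immersion
\begin{equation*}
\Psi\colon\Gamma|_{M_0}\to M_0\times M_0,\qquad \Psi(v)=(p,\exp_pv)\quad\text{for }v\in\Gamma_p,
\end{equation*}
is proper.
The map \(\exp_p|_{\Gamma_p}\) is the universal Riemannian covering of the leaf through \(p\), and by properness its deck group is finite.
A finite group of Euclidean motions has a fixed point, so this group is trivial.
Thus the leaves are isometric to \(\R^\nu\) and \(\Psi\) is injective.

The image of \(\Psi\) is the relation of lying in the same leaf.
We have shown that it is a closed submanifold of \(M_0\times M_0\), and it submerses onto the first factor.
By Godement's criterion, the leaf space is a Hausdorff manifold and the projection is a submersion.
The maps \(F\) built from local sections of the projection are local trivializations with affine transition functions.
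Finally, an affine bundle has a smooth global section, which makes it a vector bundle.
\end{proof}


\section{Diffeomorphism type and fundamental group}\label{sec:topology}

Let \(M^3\) be complete, analytic, locally irreducible and of conullity two.
If \(K>0\), then there is an elliptic point by Proposition \ref{prop:known}, and \(M\) is noncompact by \eqref{eq:decay}.
A complete noncompact 3-manifold with \(\sec\ge0\) whose universal cover does not split is diffeomorphic to \(\R^3\), see \cite[\S8]{CG}.
So from now on we assume that \(K<0\).

The universal cover \(\tilde M\) is then a Hadamard manifold, and the deck group \(G\subset\Iso\) is torsion-free.
We choose \(T\) globally on \(\tilde M\) and denote its flow by \(\phi_t\).
Since \(d(p,\phi_t(p))=|t|\), the flow is proper.
Hence the nullity geodesics form an analytic surface \(L\), and \(\tilde M\to L\) is an affine line bundle.

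We will use the following facts from \cite{BGS,BH}.
Two geodesics at bounded distance are called parallel, and they bound a flat totally geodesic strip.
The union \(\Par(\ell)\) of the geodesics parallel to \(\ell\) is closed and convex, and it splits isometrically as \(D\times\R\).
The same holds for the union \(\Min(a)\) of the axes of an axial isometry \(a\).

\begin{lem}\label{lem:parallel}
\begin{enumerate}[label=(\alph*)]
\item Every geodesic parallel to a nullity geodesic \(\ell\) is a nullity geodesic, and \(\Par(\ell)=D\times\R\) where \(D\) is a point or an interval.
\item If \(a\) is an axial isometry, then \(\Min(a)=D\times\R\) where \(D\) is a point or an interval.
\end{enumerate}
\end{lem}

\begin{proof}
The field \(T\) is tangent to any flat strip bounded by \(\ell\).
Its integral curves in the strip are straight lines which cannot cross \(\ell\), so they are parallel to \(\ell\).
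If \(\Par(\ell)\) had interior points, \(T\) would be parallel on an open set, contrary to local irreducibility.
So the convex set \(D\) has dimension at most one.

For (b), the analytic function \(d(p,ap)^2\) attains its minimum exactly on \(\Min(a)\).
If this set had interior points, it would be all of \(\tilde M\), and \(\tilde M\) would split.
\end{proof}

\begin{lem}\label{lem:proper}
If \(G\) does not act properly discontinuously on \(L\), then \(G\cong\Z\).
\end{lem}

\begin{proof}
By Proposition \ref{prop:known}(b), we may assume that there are elliptic points.
By hypothesis there are distinct elements \(\gamma_k\in G\), points \(p_k\to p\) and numbers \(t_k\) such that \(\gamma_k(\phi_{t_k}(p_k))\) converges in \(\tilde M\).
By Lemma \ref{lem:tame}(a), we may assume that all \(\gamma_k\) lie in one component of \(\Iso\).
After replacing \(\gamma_k\) by \(\gamma_1^{-1}\gamma_k\), they lie in the identity component \(\Iso_0\).
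Since \(G\) acts properly on \(\tilde M\), we have \(|t_k|\to\infty\), and we may assume that \(t_k\to+\infty\).
The values \(K(\phi_{t_k}(p_k))\) have a nonzero limit.
By \eqref{eq:decay}, the point \(p\) is therefore not elliptic.

We first show that \(\dim\Iso_0=1\).
The group \(\Iso_0\) acts isometrically on each component \(S\) of the central surface.
This action is effective, because \(\Iso_0\) preserves \(T\).
If \(\dim\Iso_0\ge2\), then every orbit in \(S\) is open, so the action is transitive.
The function \(\det C/K\) is invariant under isometries, and by \eqref{eq:decay} also under \(\phi_t\).
It would thus be a nonzero constant on an open set, and hence everywhere.
This is impossible, since it vanishes at \(p\).

As \(G\cap\Iso_0\) is infinite and discrete, we conclude that \(\Iso_0\cong\R\).
Let \(\xi\) be a Killing field such that \(a=\exp\xi\) generates \(G\cap\Iso_0\).

\emph{Claim.} If \(|\xi|\) is bounded on one half of a nullity geodesic \(\ell\), then \(a\) is axial and \(\ell\subset\Min(a)\).

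Indeed, \(\xi\) is an affine Jacobi field along \(\ell\), so \(|\xi|\) is then constant on \(\ell\).
Thus every image of \(\ell\) under \(\Iso_0\) is parallel to \(\ell\), and \(\Iso_0\) preserves the flat set \(\Par(\ell)\).
Isotropy groups are compact, so \(\Iso_0\cong\R\) acts freely.
It therefore acts on \(\Par(\ell)\) by translations, and its orbits there are axes of \(a\).
This proves the claim.

The \(\gamma_k\) preserve \(\xi\), so \(|\xi|\) is bounded at the points \(p_k\) and \(\phi_{t_k}(p_k)\).
By convexity it is uniformly bounded on the segments between them, and hence on the forward orbit of \(p\).
So \(a\) is axial by the claim.
The group \(G\) normalizes \(\ip a\).
Therefore it preserves \(|\xi|\), as well as \(\Min(a)=D\times\R\) with its splitting.
If \(D\ne\R\), then \(G\) fixes an endpoint or the midpoint of \(D\).
It then acts freely and properly on a line, and \(G\cong\Z\).
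If \(D=\R\), then \(G\) acts freely and properly on the flat plane \(\Pi=\Min(a)\).
So either \(G\cong\Z\) or \(\Pi/G\) is compact.

Suppose that \(\Pi/G\) is compact, and let \(W\) be the closed 1-neighborhood of \(\Pi\).
Then \(W/G\) is compact and \(|\xi|\) is bounded on \(W\).
By the claim, a nullity geodesic with one half in \(W\) lies in \(\Pi\).
The plane \(\Pi\) is flat, so it is invariant under \(\phi_t\).
Choose points \(z_j\notin\Pi\) converging to a point of \(\Pi\), and follow the flow backwards from \(z_j\) to the first point \(w_j\in\partial W\).
The time that this takes tends to infinity.
Modulo \(G\), a subsequence of the \(w_j\) converges to a point \(w\in\partial W\), and one half of the nullity geodesic through \(w\) lies in \(W\).
This is a contradiction.
\end{proof}

The cyclic case is standard.

\begin{lem}\label{lem:cyclic}
If \(G\cong\Z\), then \(M\) is diffeomorphic to a line bundle over an open annulus or an open M\"obius band.
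\end{lem}

\begin{proof}
If a generator is axial, the normal exponential map of an axis identifies \(M\) with a plane bundle over the circle.
If it is parabolic, it preserves a Busemann function \cite[II.8.25]{BH}, which is of class \(C^2\) by \cite{HI}.
Let \(\mathcal H\cong\R^2\) be one of its horospheres.
The gradient flow gives a \(C^1\) diffeomorphism from \((\mathcal H/G)\times\R\) to \(M\), and it can be approximated by a smooth one.
\end{proof}

If \(G\) acts properly discontinuously on \(L\), then it acts freely, being torsion-free.
In that case \(M\) is a line bundle over the surface \(\Sigma=L/G\).
It remains to find the obstruction when \(\Sigma\) is closed.

\begin{lem}\label{lem:euler}
Suppose that \(G\) acts properly discontinuously on \(L\), that \(\Sigma\) is closed, and that \(M\) is orientable.
Then \(\chi(\Sigma)\le-2\).
\end{lem}

\begin{proof}
Orient \(M\), and define the twist \(\tau\) by \(dT^\flat=\tau\,\iota_T\mathrm{vol}\).
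It does not depend on the sign of \(T\).
It vanishes exactly where \(C\) is symmetric, that is, where \(C=0\).
By \eqref{eq:riccati}, its sign is constant along nullity geodesics.
Pass if necessary to the double cover on which \(T\) is globally defined, and integrate \(dT^\flat\) over a section of the line bundle.
The integral is zero, and \(\iota_T\mathrm{vol}\) is an area form on the section.
Since \(C\not\equiv0\), the twist takes both signs.

Let \(Z\subset L\) be the zero set of \(C\).
It is a proper analytic subset of a surface.
So near each of its points it consists of finitely many smooth arcs issuing from that point, possibly none.
If \(C\) vanishes along a curve in \(\tilde M\), then the images of this curve under \(\phi_t\) all have the same length.
Hence the nullity geodesics which correspond to an arc in \(Z\) are mutually parallel.
If \(\ell\) is one of them, then \(\Par(\ell)=D\times\R\), and \(C\) vanishes on a nontrivial segment of the geodesic \(D\times\{0\}\).
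By analyticity, \(C\) vanishes on the complete geodesic extending it.
By the same argument as before, this complete geodesic lies in \(\Par(\ell)\).
So \(\Par(\ell)\) is a complete flat plane on which \(C=0\).
Two such planes are equal or disjoint, since each is a full parallel class.

Thus \(Z\) consists of isolated points and of a locally finite family of disjoint properly embedded lines.
The lines project to finitely many disjoint simple closed curves in \(\Sigma\), each of infinite order in \(G\).
Cut \(\Sigma\) along these curves.
On each of the resulting pieces, \(\tau\) has constant sign away from finitely many points.
So there are at least two pieces, and none of them is a disc.

Suppose that a piece is an annulus or a M\"obius band.
It lifts to a strip in \(L\) bounded by two distinct lines of \(Z\), both invariant under some \(\gamma\ne e\) in \(G\).
Then \(\gamma^2\) acts on each of the two corresponding flat planes preserving orientation and without fixed points, hence as a translation.
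So \(\Min(\gamma^2)\) contains two disjoint planes, which contradicts Lemma \ref{lem:parallel}(b).
Every piece therefore has \(\chi\le-1\), and \(\chi(\Sigma)\le-2\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The examples were constructed in section \ref{sec:examples}.
Conversely, we saw that \(M\) is diffeomorphic to \(\R^3\) if \(K>0\).
If \(K<0\), Lemmas \ref{lem:proper} and \ref{lem:cyclic} show that \(M\) is a line bundle over a surface.
This surface is open unless \(G\) acts properly discontinuously and cocompactly on \(L\).
In that case Lemma \ref{lem:euler} gives \(\chi(\Sigma)\le-2\) if \(M\) is orientable.
If \(M\) is not orientable, we apply the lemma to the orientation cover and get \(2\chi(\Sigma)\le-2\).
\end{proof}

\begin{proof}[Proof of the Corollary]
In dimensions greater than three, the fundamental group is trivial or \(\Z\) by Proposition \ref{prop:known}.
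In dimension three it is \(\pi_1(\Sigma)\), with \(\Sigma\) as in Theorem \ref{thm:classification}.
The fundamental groups of open surfaces are exactly the countable free groups.
Finally, \(\Sigma\times\R\) appears in Theorem \ref{thm:classification} whenever \(\Sigma\) is open, or closed with \(\chi(\Sigma)<0\).
\end{proof}


\end{document}
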